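# Scaling forces polynomiality: local invariants of pseudo-Riemannian submanifolds without regularity assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graham and Kuo proved that the Taylor coefficients of a metric, in certain coordinates adapted to a nondegenerate submanifold, are universal polynomials in the covariant derivatives of the curvature and the second fundamental form. We prove the same for every local quantity that is homogeneous under constant rescaling and smooth on each single geometry. Nothing is assumed about how the quantity varies with the metric: not finite order, not continuity, not even measurability. A version holds for null and signature-changing submanifolds. As a consequence, the regularity hypothesis can be deleted from the Epstein–Stredder–Slovák classification of homogeneous natural tensors. We also determine exactly how much differentiability is needed, for nondegenerate submanifolds of dimension at least two in Riemannian signature.

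## 1. Introduction

### 1.1 Known results

Graham and Kuo [GK] construct geodesic normal coordinates adapted to a nondegenerate submanifold $\Sigma\subset(M,g)$. Their Theorem 1.1 says that the Taylor coefficients of $g$ in these coordinates are universal polynomials in the $\nabla^jR$ and $\bar\nabla^jL$. Here $R$ is the curvature of $g$, $L$ is the second fundamental form, and $\bar\nabla$ is the induced connection. Closed formulas for the expansion in the normal directions had been found by Mukhopadhyay [M].

Theorem 1.3 of [GK], used for example in [CKLTY], deduces that natural submanifold tensors are linear combinations of contractions. Its hypothesis is that the tensor is already a polynomial in the inverse metric and finitely many derivatives of the metric.

For manifolds without a submanifold, the corresponding polynomial hypothesis of [ABP] was weakened by Epstein [E, Theorem 6.2]. He showed that a homogeneous natural tensor is polynomial if it depends smoothly on the jet of the metric; see also [St, Sl, KMS]. The modern statement [NN, Theorem 2.2] assumes *regularity*: smooth families of metrics must give smooth families of tensors. This assumption enters through the Peetre–Slovák theorem [NS]. Khavkine and Moretti [KM] showed that in that theorem it suffices to test compactly supported variations.

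Epstein also has a result assuming only homogeneity [E, Theorem 7.3]. To my knowledge it covers only special cases, and all general classifications retain a regularity hypothesis.

### 1.2 Definitions

Fix $1\le k\le n$ and write $z=(x,u)\in\mathbb R^k\times\mathbb R^{n-k}$. Fix a nondegenerate symmetric bilinear form $h$ on $\mathbb R^n$. Its restriction to $\mathbb R^k$ may be degenerate.

A *geometry* is a smooth $n$-manifold $(M,g)$ with the signature of $h$, together with an embedded $k$-dimensional submanifold $\Sigma$. If $k=n$ we take $\Sigma=M$. A *frame* is a linear isometry $e:(\mathbb R^n,h)\to T_pM$ with $p\in\Sigma$. It is *adapted* if $e(\mathbb R^k)=T_p\Sigma$.

We work in either of two settings.

* **(I) Constant type.** We admit only geometries that have an adapted frame at every point of $\Sigma$, and only adapted frames. Null hypersurfaces are an example.
* **(II) Arbitrary type.** We admit all geometries and all frames.

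The *nondegenerate setting* is (I) with $\mathbb R^k\perp\mathbb R^{n-k}$. For $k<n$ it is the setting of [GK], and for $k=n$ it is the classical one.

A *local quantity* is any rule $Q(g,\Sigma,e)\in\mathbb R^d$, defined on admitted framed geometries, that depends only on the isometry class of the germ of $(M,g,\Sigma,e)$ at the base point. It is *of class $C^m$* if, for each fixed geometry, it is a $C^m$ function on the bundle of admitted frames. This condition never compares two different geometries.

Put
$$(S_\lambda Q)(g,\Sigma,e)=Q(\lambda^{-2}g,\Sigma,\lambda e).$$
We say that $Q$ has *weight* $w\in\mathbb R$ if $S_\lambda Q=\lambda^wQ$ for all $\lambda>0$.

An adapted frame identifies $T_pM$ with $\mathbb R^n$ and determines the following *generators*. Each has weight $j$.

* For $j\ge2$, let $J_j(z)(v,v')=g\big((\nabla^{j-2}_{z,\dots,z}R)(v,z)z,v'\big)$. It lies in the space $\mathcal N_j$ of homogeneous polynomial maps $\gamma:\mathbb R^n\to S^2\mathbb R^{n*}$ of degree $j$ with $\gamma(z)(z,\cdot)=0$.
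* In the geodesic normal coordinates of $(M,g)$ defined by $e$, the submanifold is a graph $u=\Phi(x)$ with $\Phi=O(|x|^2)$. For $j\geq1$, let $\Phi_j$ be the Taylor term of degree $j+1$. It lies in the space $\mathcal B_j$ of homogeneous polynomial maps $\mathbb R^k\to\mathbb R^{n-k}$ of that degree.
* In the nondegenerate setting, let $L_j(x)=(\bar\nabla^{j-1}L)(x,\dots,x)$ for $j\ge1$. It also lies in $\mathcal B_j$.

In all geometric statements,
$$s=1\ \text{ if }k<n,\qquad s=2\ \text{ if }k=n.$$
We write $\rho(A)$ for the spectral radius of a matrix $A$.

### 1.3 New results

**Theorem A.** *In either setting, let $Q$ be a local quantity of class $C^m$, $m\ge1$. Suppose that $Q$ has weight $w<sm$. More generally, suppose only that $S_\lambda Q=AQ$ for one $\lambda>1$ and one matrix $A$ with $\rho(A)<\lambda^{sm}$.*

*Then there is a polynomial $P$ in finitely many of the $J_j$ and $\Phi_j$ such that $Q=P(J,\Phi)$ at every adapted frame of every admitted geometry.*

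*In the nondegenerate setting, $Q$ is a unique polynomial in the $J_j$ and $L_j$.*

For $C^\infty$ quantities there is no restriction on $w$ or $A$. In setting (II), every frame becomes adapted after a linear change of $\mathbb R^n$ and the corresponding change of $h$. The theorem therefore applies at every point of every submanifold, including points where the induced signature changes.

**Corollary B (all canonical coordinates).** *In setting (I), suppose each adapted frame is assigned a germ of a chart $\Psi^g_e:(\mathbb R^n,0)\to(M,p)$, compatibly with local isometries. Assume that $\Psi^{\lambda^{-2}g}_{\lambda e}(z)=\Psi^g_e(\lambda z)$, and that on each fixed geometry the Taylor coefficients of $(\Psi_e^g)^*g$ are smooth in $e$.*

*Then these coefficients are universal polynomials in $J,\Phi$. In the nondegenerate setting they are unique polynomials in the symmetrized tensors $J_j,L_j$.*

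The coordinates of [GK] are built from geodesics and parallel transport, so they satisfy these hypotheses. Thus [GK, Theorem 1.1] is one instance of Corollary B. We do not use it in our proofs.

**Corollary C (natural tensors).** *In the nondegenerate setting, let $T$ assign to each geometry a smooth section of $(T^*\Sigma)^{\otimes r}\otimes(N^*\Sigma)^{\otimes r'}$, compatibly with isometries and with restriction to open sets. The following are equivalent.*

1. *$T$ is a linear combination of partial contractions of tensor products of the $\bar\nabla^jL$ and of tangential and normal projections of $g$ and the $\nabla^jR$.*
2. *The assignments $g\mapsto T(4^{-j}g)$, $j\ge0$, span a finite-dimensional vector space.*

*In particular, (1) holds whenever $T$ is homogeneous under constant rescaling of $g$.*

For $k<n$, this replaces the polynomial hypothesis of [GK, Theorem 1.3] by a condition on constant rescalings alone. For $k=n$, it says that **every homogeneous natural tensor is a polynomial in the curvature and its covariant derivatives**, with no regularity hypothesis.

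**Theorem D (sharp differentiability).** *Consider the nondegenerate setting with $k\ge2$, and let $m\ge1$.*

1. *Every $C^m$ local quantity of weight $w\le sm$ is a polynomial in the $J_j,L_j$.*
2. *Suppose $k=n$ or $h$ is positive definite. For every $w>sm$ there is a frame-independent scalar $C^m$ local quantity of weight $w$ that is not such a polynomial.*

The main work is Theorem 2.1 below. Its first two steps adapt the gluing method of the Peetre and Peetre–Slovák theorems [P, NS]. They give finite order and continuity on jet space, but not differentiability. The new step treats the quantity as a distribution on jet space and derives polynomiality from the local boundedness of a single iterated total derivative.

## 2. An analytic theorem

Let $W\subset V$ be finite-dimensional real vector spaces, and set
$$\mathcal E=\{f\in C^\infty(\mathbb R^n,V):f(\mathbb R^k)\subset W\}.$$
Fix $\lambda>1$ and let $\epsilon_1\in\mathbb R^k$ be the first basis vector. The space $\mathcal E$ is stable under multiplication by smooth functions and under the maps
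$$\tau_tf(z)=f(z+t\epsilon_1),\qquad \delta^{\pm1} f(z)=f(\lambda^{\pm1} z).$$

Let $E_j\subset\mathcal E$ be the space of homogeneous polynomials of degree $j$, so $E_0=W$. Let $y_j(f)\in E_j$ be the degree $j$ Taylor term of $f$ at $0$. Then $y_j(\delta f)=\lambda^jy_j(f)$. Integration in $z^1$ starting from $z^1=0$ shows that
$$\partial_1:E_{j+1}\to E_j\quad\text{is onto.}\tag{2.1}$$

**Theorem 2.1.** *Let $m,s\ge1$ be integers, and let $F:\mathcal E\to\mathbb R^d$ be any map such that:*

* *(a) $F(f)$ depends only on the germ of $f$ at $0$;*
* *(b) for each $f$, the function $t\mapsto F(\tau_tf)$ is $C^m$;*
* *(c) $F(\delta f)=AF(f)$ for a fixed matrix $A$.*

*Then there are $N\ge s$ and an open neighbourhood $U$ of $0$ in $W$ such that, for $f(0)\in U$, $F(f)$ is a continuous function of $y_0(f),\dots,y_N(f)$. Moreover:*

1. *If $\rho(A)<\lambda^{sm}$, this function is a polynomial in $y_s,\dots,y_N$ whose coefficients are continuous functions of $y_0,\dots,y_{s-1}$.*
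2. *If $\rho(A)=\lambda^{sm}$, it is the sum of such a polynomial and a continuous function of $y_0,\dots,y_s$.*

We need an algebraic lemma. It is a form of the familiar fact that generalized Killing tensors on flat space are polynomial.

**Lemma 2.2.** *Let $B,Z,Y$ be linear operators on a real vector space, with $[Z,B]=Y$ and with $Y$ commuting with $B$ and $Z$. If $B^lG=0$ and $Z^qG=0$, then $Y^\nu G=0$ for some $\nu$ depending only on $l$ and $q$.*

*Proof.* Use induction on $q$, the case $q=0$ being trivial. We have $ZB^i=B^iZ+iYB^{i-1}$. Hence $B^{l+1}(ZG)=0$, and also $Z^{q-1}(ZG)=0$. By induction, $Y^{\nu'}ZG=0$ for some $\nu'$ depending only on $l,q$.

So $G'=Y^{\nu'}G$ satisfies $ZG'=0$ and $B^lG'=0$. Therefore $0=Z^lB^lG'=l!\,Y^lG'$. ∎

### Proof of Theorem 2.1

For $0\le i\le m$, put
$$F_i(f)=\frac{d^i}{dt^i}\Big|_{t=0}F(\tau_tf).$$
This depends only on the germ of $f$ at $0$, and $F_i(\tau_tf)=\frac{d^i}{dt^i}F(\tau_tf)$. Since $\tau_t\delta=\delta\tau_{\lambda t}$,
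$$F_i(\delta f)=\lambda^iAF_i(f).\tag{2.2}$$

Fix a cutoff function $\chi$, equal to $1$ near $0$ and compactly supported in the open unit ball. Put $\chi_a(z)=\chi(z/a)$. By Taylor's theorem and the Leibniz rule,
$$\|\chi_a\phi\|_{C^\nu}=O(a)\ \text{ as }a\to0,\quad\text{if the $\nu$-jet of $\phi$ at $0$ vanishes.}\tag{2.3}$$

**Step 1: boundedness.** We claim that there are $N\ge s$, $\varepsilon>0$ and $C$ such that $\max_i|F_i(f)|\le C$ whenever $|y_j(f)|<\varepsilon$ for all $j\le N$.

Suppose not, and put $t_\nu=2^{-\nu}$. For each $\nu\ge1$ we can choose $f_\nu\in\mathcal E$ with $\max_i|F_i(f_\nu)|\ge\nu$, whose Taylor polynomial $p_\nu$ of degree $\nu$ is so small that
$$\|\chi_{t_\nu/4}\,p_\nu\|_{C^\nu}\le2^{-\nu}.$$
By (2.3), there is $a_\nu<t_\nu/4$ with $\|\chi_{a_\nu}(f_\nu-p_\nu)\|_{C^\nu}\le2^{-\nu}$. The function
$$\phi_\nu=\chi_{t_\nu/4}\,p_\nu+\chi_{a_\nu}(f_\nu-p_\nu)\in\mathcal E$$
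has the same germ at $0$ as $f_\nu$.

The series $f=\sum_\nu\tau_{-t_\nu}\phi_\nu$ converges in every $C^l$ norm, so $f\in\mathcal E$. Its terms are supported in the disjoint balls of radius $t_\nu/4$ about $t_\nu\epsilon_1$. Hence $F_i(\tau_{t_\nu}f)=F_i(f_\nu)$. But the functions $t\mapsto F_i(\tau_tf)$ are bounded on $[0,1]$ by (b). This contradiction proves the claim.

Let $U=\{y_0\in W:|y_0|<\varepsilon\}$. By (2.2), $F_i(f)=(\lambda^iA)^lF_i(\delta^{-l}f)$. The map $\delta^{-l}$ fixes $y_0$ and multiplies $y_j$ by $\lambda^{-jl}$. Consequently, for each $\Lambda$ there is $C_\Lambda$ such that
$$f(0)\in U,\quad \max_{1\le j\le N}|y_j(f)|\le\Lambda\quad\Longrightarrow\quad\max_{i\le m}|F_i(f)|\le C_\Lambda.\tag{2.4}$$

**Step 2: finite order and continuity.** Fix $f\in\mathcal E$ with $f(0)\in U$. For $f'\in\mathcal E$, put $f_a=f+\chi_a(f'-f)$. This equals $f'$ near $0$ and $f$ near $a\epsilon_1$.

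Apply (2.4) with $i=1$ to $\tau_tf_a$, and integrate over $0\le t\le a$. We obtain $\eta>0$ and $C$, depending on $f$ but not on $f'$ or $a$, such that
$$|F(f')-F(\tau_af)|\le Ca\quad\text{if }a<\eta\text{ and }\|\chi_a(f'-f)\|_{C^N}<\eta.\tag{2.5}$$

If $f'$ has the same $N$-jet at $0$ as $f$, then (2.5) applies for all small $a$, by (2.3). Letting $a\to0$ gives $F(f')=F(f)$. So $F(f)$ depends only on the $N$-jet.

Next let $f'\to f$ within the polynomials of degree at most $N$. For each fixed $a<\eta$, (2.5) eventually applies, so
$$\limsup_{f'\to f}|F(f')-F(f)|\le Ca+|F(\tau_af)-F(f)|.$$
Letting $a\to0$ proves continuity.

**Step 3: the total derivative.** Restrict $F$ and the $F_i$ to
$$\Omega=U\times E_1\times\dots\times E_{N+1},$$
viewed as an open set of polynomials of degree at most $N+1$. On these polynomials $\tau_t$ is a unipotent linear flow, so it preserves Lebesgue measure. Its generator is
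$$X=X_0+\dots+X_N,$$
where $X_i$ differentiates the variable $y_i$ in the direction $\partial_1y_{i+1}$.

The functions $F_i$ are locally bounded on $\Omega$, by (2.4). They are Borel, being iterated pointwise limits of difference quotients of the continuous function $F$. For a test function $\varphi$ on $\Omega$ and small $t$,
$$\int F(\tau_ty)\varphi(y)\,dy=\int F(y)\varphi(\tau_{-t}y)\,dy.$$
Differentiate $m$ times at $t=0$, using dominated convergence on the left. This gives
$$X^mF=F_m\in L^\infty_{\rm loc}(\Omega)\quad\text{in the sense of distributions.}\tag{2.6}$$

**Step 4: polynomiality.** Call a distribution on $\Omega$ *polynomial in* some of the variables $y_1,\dots,y_{N+1}$ if all its derivatives of some order in those variables vanish. Equivalently, it is a finite sum of monomials in those variables, whose coefficients are uniquely determined distributions in the remaining variables.

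The coefficients are recovered by integrating against test functions dual to the monomials. They are therefore continuous, or locally bounded, if the distribution is. Differential operators with polynomial coefficients preserve polynomiality.

By Step 2, $F$ is independent of $y_{N+1}$. We proceed by descending induction. Let $s\le j\le N$, and assume that $F$ is polynomial in $y_{>j}=(y_{j+1},\dots,y_{N+1})$.

For a distribution $G$ that is polynomial in $y_{>j}$, write $G=\sum_{a\ge0}G^{[a]}$. Here $G^{[a]}$ collects the monomials in $y_{>j}$ of weight $a$, where $y_i$ has weight $i$. The variables $y_0,\dots,y_j$ do not count towards this grading.

We first show that
$$(X^mF)^{[b]}=0\quad\text{whenever }\rho(A)<\lambda^{b-m}.\tag{2.7}$$
Let $c(y_0,\dots,y_j)$ be the coefficient in $X^mF$ of a monomial of weight $b$. It is locally bounded, by (2.6). By (2.2), $\lambda^b\,c\circ\delta=\lambda^mAc$. Hence, almost everywhere,
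$$c=(\lambda^{m-b}A)^l\,c\circ\delta^{-l}\qquad(l\ge0).$$
The images of a compact set under the maps $\delta^{-l}$ stay in one compact subset of $U\times E_1\times\dots\times E_j$. Also $(\lambda^{m-b}A)^l\to0$. So $c=0$, which proves (2.7).

Now consider how $X$ acts on the grading:

* $X_i$ preserves it if $i<j$;
* $X_i$ raises it by $1$ if $i>j$;
* $X_j$ raises it by $j+1\ge2$.

Thus, among the words in the expansion of $X^m$, the word $X_j^m$ raises the grading by $m(j+1)$ and every other word raises it by less. Take $b=a+m(j+1)$ in (2.7). We get
$$X_j^mF^{[a]}=\sum_{a'>a}D_{a,a'}F^{[a']}\qquad\text{whenever }\rho(A)<\lambda^{a+jm},\tag{2.8}$$
where the $D_{a,a'}$ are differential operators with polynomial coefficients.

We claim that $F^{[a]}$ is polynomial in $y_j$ for every $a\ge 0$ with $\rho(A)<\lambda^{a+jm}$. Only finitely many $F^{[a]}$ are nonzero, so we may use descending induction on $a$.

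By that induction and (2.8), $X_j^mF^{[a]}$ is polynomial in $y_j$. Since $X_j$ lowers the degree in $y_j$, we have $X_j^lF^{[a]}=0$ for some $l$.

For $\xi\in E_{j+1}$, let $Z_\xi$ differentiate $y_{j+1}$ in the direction $\xi$, and let $Y_\xi$ differentiate $y_j$ in the direction $\partial_1\xi$. Then $[Z_\xi,X_j]=Y_\xi$, and $Y_\xi$ commutes with $Z_\xi$ and $X_j$. Since $F^{[a]}$ is polynomial in $y_{j+1}$, we have $Z_\xi^qF^{[a]}=0$ for some $q$ independent of $\xi$.

Lemma 2.2 now gives $Y_\xi^\nu F^{[a]}=0$, with $\nu$ independent of $\xi$. By (2.1) and polarization, all derivatives of $F^{[a]}$ of order $\nu$ in $y_j$ vanish. This proves the claim.

If $\rho(A)<\lambda^{jm}$, the claim covers all $a\ge0$. Then $F$ is polynomial in $y_j$ and in $y_{>j}$, hence in these variables jointly, and the induction on $j$ continues. In case (1) it runs through $j=s$, as required.

In case (2) it runs through $j=s+1$. At $j=s$ the claim covers all $a\ge1$, and the remaining term $F^{[0]}$ is a continuous function of $y_0,\dots,y_s$. ∎

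## 3. Jets of geometries

We use the classical jet isomorphism theorem in the following form; see [E, Theorems 2.3 and 2.6] and, for arbitrary signature, [J].

> In geodesic normal coordinates, the Taylor series of a metric is $h+\sum_{j\ge2}\gamma_j$ with $\gamma_j\in\mathcal N_j$. Each $\gamma_j$ is a nonzero constant multiple of $J_j$ plus a universal polynomial of weight $j$ in the $J_i$ with $i<j$. Conversely, every finite sum $h+\sum\gamma_j$ with $\gamma_j\in\mathcal N_j$ is, near $0$, a metric in normal coordinates.

Given an adapted frame $e$ at $p$, define
$$\Theta(x,u)=\operatorname{Exp}_p\big(e(x,u+\Phi(x))\big),\qquad \hat g=\Theta^*g.$$
In this chart $\Sigma=\{u=0\}$, $d\Theta_0=e$ and $\hat g(0)=h$. By the chain rule and the quoted theorem,
$$\text{the degree $j$ Taylor term of $\hat g$ is a universal polynomial of weight $j$ in }J,\Phi.\tag{3.1}$$

**Lemma 3.1.** *In the nondegenerate setting, for each $N$, the lists $(J_j,\Phi_j)_{j\le N}$ and $(J_j,L_j)_{j\le N}$ are universal polynomial functions of each other. Each takes every value in*
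$$\bigoplus_{j=2}^N\mathcal N_j\oplus\bigoplus_{j=1}^N\mathcal B_j.$$

*Proof.* The relation between the $\gamma_j$ and the $J_j$ is triangular. So polynomial metrics and polynomial graphs realize all values of $(J_j,\Phi_j)_{j\le N}$. These graphs have the required type near $0$, because nondegeneracy is an open condition.

In the chart $\Theta$, the tensor $\bar\nabla^{j-1}L$ is computed from the derivatives of $\hat g$ and the inverses of $\hat g$ and $\hat g|_{T\Sigma}$. The values of these inverses at $0$ are fixed. By (3.1), $L_j$ is a polynomial in $J,\Phi$. By scaling and the previous paragraph, this polynomial has weight $j$. It is therefore a linear function of $\Phi_j$ plus a polynomial in $J_2,\dots,J_j,\Phi_1,\dots,\Phi_{j-1}$.

To find the linear function, take $g=h$ and $\Phi=\Phi_j$. Then $L_{\alpha\beta}=\partial_\alpha\partial_\beta\Phi_j+O(|x|^j)$, so $L_j=(j+1)!\,\Phi_j$. The change of variables is thus triangular with invertible diagonal, and it has a polynomial inverse. ∎

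The next lemma turns the constant type condition into the linear condition that defines $\mathcal E$. Put $V=\mathfrak{gl}(n,\mathbb R)$ and
$$\mu(a)=h(\exp(-a)\,\cdot,\exp(-a)\,\cdot)\qquad(a\in V).$$
Let $\Pi\subset GL(n,\mathbb R)$ be the stabilizer of $\mathbb R^k$, and let $\mathfrak p$ be its Lie algebra. Let $\mathcal O\subset S^2\mathbb R^{n*}$ be the $\Pi$-orbit of $h$.

**Lemma 3.2.** *There is a smooth map $\kappa$ from a neighbourhood of $h$ in $S^2\mathbb R^{n*}$ to $V$ such that $\kappa(h)=0$, $\mu\circ\kappa=\mathrm{id}$, and $\kappa(b)\in\mathfrak p$ for all $b\in\mathcal O$ in its domain.*

*Proof.* The differential $d\mu_0$ is onto, with kernel $\mathfrak o(h)$. Choose a complement $C'$ of $\mathfrak p\cap\mathfrak o(h)$ in $\mathfrak p$, and extend it to a complement $C$ of $\mathfrak o(h)$ in $V$. Let $\kappa$ be the local inverse of $\mu|_C$.

As an orbit of a real algebraic group action, $\mathcal O$ is an embedded submanifold. It contains $\mu(C')$ and has dimension $\dim C'$. So $\mu$ maps small neighbourhoods of $0$ in $C'$ onto neighbourhoods of $h$ in $\mathcal O$. Shrinking the domain of $\kappa$ finishes the proof. ∎

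In setting (I) we have $\hat g(x,0)\in\mathcal O$. Hence $\exp\kappa(\hat g(x,0))$ is a smooth local field of adapted frames. In particular, the adapted frames form a smooth bundle also in the degenerate case.

## 4. Proofs of Theorem A and its corollaries

**Proof of Theorem A.** Take $V=\mathfrak{gl}(n,\mathbb R)$, with $W=\mathfrak p$ in setting (I) and $W=V$ in setting (II). For $f\in\mathcal E$, define
$$g_f(z)=\mu(f(z)),\qquad e_f(z)=\exp f(z):\mathbb R^n\to T_z\mathbb R^n.$$
Then $(\mathbb R^n,g_f,\mathbb R^k)$ is an admitted geometry, and $e_f$ is a smooth field of admitted frames along $\mathbb R^k$. Set
$$F(f)=Q(g_f,\mathbb R^k,e_f(0)).$$

We check the hypotheses of Theorem 2.1. Condition (a) is locality. Translation by $t\epsilon_1$ is an isometry from $g_{\tau_tf}$ to $g_f$ that preserves $\mathbb R^k$. Hence
$$F(\tau_tf)=Q(g_f,\mathbb R^k,e_f(t\epsilon_1)).$$
The right side involves a single geometry, so it is $C^m$ in $t$. This is (b).

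The map $z\mapsto\lambda z$ is an isometry from $g_{\delta f}$ to $\lambda^{-2}g_f$. It preserves $\mathbb R^k$ and carries $e_{\delta f}(0)$ to $\lambda e_f(0)$. Hence $F(\delta f)=AF(f)$, which is (c).

Now let $e$ be an adapted frame of any admitted geometry. Let $f$ be $\kappa\circ\hat g$ multiplied by a cutoff function equal to $1$ near $0$. By Lemma 3.2, $f\in\mathcal E$, $f(0)=0$, and $g_f=\hat g$ near $0$. The chart $\Theta$ therefore gives
$$Q(g,\Sigma,e)=F(f).\tag{4.1}$$

By (3.1) and the chain rule, $y_j(f)$ is a universal polynomial of weight $j$ in $J,\Phi$. If $k=n$ there is no generator of weight $1$, so $y_1(f)=0$. In all cases, then,
$$y_0(f)=\dots=y_{s-1}(f)=0.$$
By Theorem 2.1(1), $F(f)$ is a fixed polynomial in $y_s(f),\dots,y_N(f)$. It is therefore a fixed polynomial in $J,\Phi$.

In the nondegenerate setting, Lemma 3.1 converts it into a polynomial in the $J_j,L_j$. That polynomial is unique because any finite list of these generators takes all possible values. ∎

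If $Q$ has weight $w$, comparing powers of $\lambda$ shows that $Q$ equals the weight $w$ part of $P$. In particular, $Q$ vanishes at adapted frames unless $w$ is a nonnegative integer. For constant degenerate type the generators can satisfy relations, and we do not claim uniqueness there.

**Proof of Corollary B.** The components of $(\Psi_{\lambda e}^{\lambda^{-2}g})^*(\lambda^{-2}g)$ at $z$ equal those of $(\Psi_e^g)^*g$ at $\lambda z$. So a Taylor coefficient of order $j$ is a smooth local quantity of weight $j$. Apply Theorem A. ∎

**Proof of Corollary C.** Each contraction in (1) is homogeneous under constant rescaling, so (1) implies (2).

Assume (2). The components of $T$ in adapted frames are smooth local quantities. Together with their images under the powers of $S_2$, they span a finite-dimensional $S_2$-invariant space. A basis of this space is a vector-valued smooth local quantity $Q$ with $S_2Q=AQ$ for some matrix $A$. Apply Theorem A with $m$ large. It shows that the components of $T$ are given by a polynomial map $P(J_j,L_j)$.

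The group $H=O(h|_{\mathbb R^k})\times O(h|_{\mathbb R^{n-k}})$ acts on adapted frames, and $T,J_j,L_j$ transform tensorially. All values of the generators occur, by Lemma 3.1, so $P$ is $H$-equivariant. The same holds for the polarization of each multihomogeneous part of $P$.

The spaces $\mathcal N_j$ and $\mathcal B_j$ are direct summands of tensor representations of $GL(n)$ and $GL(k)\times GL(n-k)$, respectively. So each polarization extends to an $H$-equivariant linear map between tensor spaces built from $\mathbb R^k$ and $\mathbb R^{n-k}$.

Weyl's first fundamental theorem [W] says that the linear forms on a tensor power that are invariant under an orthogonal group, of any signature, are spanned by complete contractions. Applying it to each factor of $H$ gives (1). ∎

## 5. Proof of Theorem D

**Part (1).** By Theorem A, only the case $w=sm$ remains. Let $K$ be the generator of lowest weight, and let $\mathcal K$ be the space in which it lies. Thus $K=L_1\in\mathcal B_1$ if $k<n$, and $K=J_2\in\mathcal N_2$ if $k=n$.

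In (4.1), $y_s(f)$ is a linear function of $K$. Theorem 2.1(2) and Lemma 3.1 therefore give
$$Q=P(J_j,L_j)+\psi(K),$$
with $P$ polynomial and $\psi$ continuous on $\mathcal K$.

Move the terms of $P$ that involve only $K$ into $\psi$. By Lemma 3.1, any value of $K$ occurs in a geometry where all other generators appearing in $P$ vanish. Rescaling that geometry gives
$$\psi(tK)=t^m\psi(K)\qquad(t>0).$$
Also, $\psi(K)=Q-P$ is a local quantity of class $C^m$.

*Claim.* For any $K_1,K_2\in\mathcal K$, there is a geometry with a smooth family of adapted frames $e(x)$, for $x$ near $0\in\mathbb R^2$, such that
$$K(e(x))=x^1K_1+x^2K_2+O(|x|^2).$$

Suppose first that $k<n$. View $K_1,K_2$ as symmetric bilinear maps on $\mathbb R^k$. Near $0$, take $\Sigma=\{u=0\}$ and
$$g=h-2h\big(u,(x^1K_1+x^2K_2)_{\alpha\beta}\big)\,dx^\alpha dx^\beta.$$
The coordinate frame is adapted along $\Sigma$, and in this frame $L=x^1K_1+x^2K_2$.

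Suppose now that $k=n$. Take $g=h+\gamma$ with $\gamma$ homogeneous cubic, and use the frames $\exp\kappa(g(z))=I+O(|z|^3)$ along the $(z^1,z^2)$-plane. Then $R(0)=0$. Since $R\mapsto J_2$ is linear and onto $\mathcal N_2$, it suffices to show that the linear map
$$\gamma\mapsto(\partial_1R(0),\partial_2R(0))$$
is onto the space of pairs of algebraic curvature tensors.

Let $(R_1,R_2)$ be such a pair, orthogonal to the image for the Euclidean inner product. For $\gamma=(v\cdot z)^3\,v'\otimes v'$, the linearized curvature formula gives
$$\partial_iR(0)=c\,v_i\,(v\wedge v')\otimes(v\wedge v'),$$
with a universal constant $c\neq0$. Put $\sigma_i=R_i(v,v',v,v')$. Orthogonality gives $v_1\sigma_1+v_2\sigma_2=0$. Exchanging $v$ and $v'$ gives $v_1'\sigma_1+v_2'\sigma_2=0$.

So $\sigma_1=\sigma_2=0$ whenever $v_1v_2'\ne v_2v_1'$, and hence for all $v,v'$ by continuity. An algebraic curvature tensor is determined by these values, so $R_1=R_2=0$. This proves the claim.

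The function $\phi(x)=\psi(K(e(x)))$ is $C^m$ near $0$. By the continuity and homogeneity of $\psi$,
$$\lim_{t\downarrow0}t^{-m}\phi(tx)=\psi(x^1K_1+x^2K_2).$$
Since this limit exists, Taylor's theorem identifies it with the degree $m$ Taylor term of $\phi$. Thus $\psi$ is a polynomial of degree at most $m$ on every plane through $0$, and so on every affine line. Lagrange interpolation in each coordinate shows that $\psi$ is a polynomial. This proves part (1).

**Part (2).** Let $w>sm$. If $k=n$, take
$$Q=\max(\operatorname{Scal},0)^{w/2}.$$
It has weight $w$, and it is $C^m$ because $w/2>m$.

If $k<n$ and $h$ is positive definite, choose $\beta\in C^\infty(\mathbb R)$ vanishing near $0$, with $\beta(k)=1$. Take
$$Q=|L|^w\,\beta\big(|\operatorname{tr}L|^2/|L|^2\big),$$
with $Q=0$ where $L=0$. As a function of $L$, this is smooth away from $0$ and homogeneous of degree $w>m$. It is therefore $C^m$. It vanishes near every nonzero trace-free $L$, and such $L$ exist because $k\ge2$. It does not vanish at a nonzero umbilic $L$.

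In both cases $Q$ is a nonzero function of $K$ that vanishes on a nonempty open subset of $\mathcal K$. By Lemma 3.1, it is not a polynomial in the generators. ∎
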